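# Graded Lie algebras of type FP embed in Koszul Lie algebras in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumer proved that every finitely presented graded Lie algebra embeds in a quadratic one, and asked about embeddings in Koszul Lie algebras. We prove that, in characteristic zero, every graded Lie algebra of type FP embeds in a Koszul Lie algebra. More generally, every graded Lie algebra of type $\mathrm{FP}_m$ embeds in one whose homology is diagonal through degree $m$. The Koszul embedding theorem fails in every positive characteristic. We also show that, over any field, the center of a Koszul Lie algebra lies in weight one.

## 1. Introduction

A *graded Lie algebra* over a field $k$ is an ordinary Lie algebra $L=\bigoplus_{j\ge1}L_j$ with $[L_i,L_j]\subseteq L_{i+j}$ and all $L_j$ finite-dimensional. We call $j$ the *weight* and reserve *degree* for homological or cohomological degree. Maps preserve weight unless stated otherwise.

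Write $H_{i,j}(L)$ for the weight $j$ part of $H_i(L;k)$, and $H^{i,j}(L)$ for its dual. These spaces vanish for $j<i$. We call $j-i$ the *excess*.

The algebra $L$ is of type $\mathrm{FP}_m$ if $\bigoplus_{i\le m}H_i(L)$ is finite-dimensional, and of type FP if all of $H_*(L)$ is. We call $L$ *$m$-Koszul* if $H_{i,j}(L)=0$ whenever $i\le m$ and $j\ne i$. It is *Koszul* if this holds for all $m$. Thus $\mathrm{FP}_2$ means finitely presented, and $2$-Koszul means quadratic. Koszul Lie algebras are of type FP, because $H_{i,i}(L)\subseteq\Lambda^iL_1$.

### Previous results

The best previous results that I know of are due to Blumer [Bl], in characteristic different from $2$. I use the numbering of the arXiv version.

* Every finitely presented graded Lie algebra embeds in a quadratic Lie algebra [Bl, Theorem A].
* The center of a Koszul Lie algebra of cohomological dimension $n$ lies in odd weights less than $n/2+1$ [Bl, Theorem B].
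* If $L$ is Bloch–Kato, or more generally has a quadratic filtration, then $Z(L)\subseteq L_1$ and $\dim H^*(L)\ge2^{\dim Z(L)}$ [Bl, Corollary A and §3].

Blumer notes that infinite cohomological dimension prevents an embedding in a Koszul Lie algebra. He asks whether every quadratic Lie algebra of finite cohomological dimension has such an embedding [Bl, §2.2].

### New results

**Theorem 1.** *Let $\operatorname{char}k=0$.*

1. *Every graded Lie algebra of type FP embeds in a Koszul Lie algebra.*
2. *For each $m\ge1$, every graded Lie algebra of type $\mathrm{FP}_m$ embeds in an $m$-Koszul Lie algebra.*

In characteristic zero, Blumer's Theorem A is the case $m=2$ of part 2. Part 1 says that Koszul Lie algebras and graded Lie algebras of type FP have exactly the same subalgebras.

In particular, every finitely presented graded Lie algebra of cohomological dimension at most $2$ embeds in a Koszul one. So does every finite-dimensional graded Lie algebra. Even an ungraded finite-dimensional nilpotent Lie algebra is isomorphic to a subalgebra of a Koszul one, since it embeds in the strictly upper triangular matrices [Bi].

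The hypothesis on the characteristic is necessary. Let $\mathfrak h_s$ be the Heisenberg algebra with basis $x_1,y_1,\dots,x_s,y_s$ in weight $1$ and $z$ in weight $2$, whose nonzero brackets are $[x_i,y_i]=z$.

**Theorem 2.** *Let $\operatorname{char}k=p>0$ and let $L$ be $(2p-1)$-Koszul. Every homomorphism $\mathfrak h_{p-1}\to L$, graded or not, kills $z$. Hence $\mathfrak h_p$ is a finite-dimensional quadratic Lie algebra that embeds in no Koszul Lie algebra.*

We also obtain the optimal form of Blumer's Theorem B, and extend his Corollary A to all Koszul Lie algebras.

**Theorem 3.** *Over any field, the center of a Koszul Lie algebra $L$ lies in $L_1$. Consequently $L=Z(L)\times L'$ with $L'$ Koszul and centerless, and $\dim H^*(L)\ge2^{\dim Z(L)}$.*

So Blumer's question has a negative answer in every positive characteristic, and a positive answer in characteristic zero for algebras of type FP. I do not settle it in characteristic zero for algebras of finite cohomological dimension that are not of type FP. Nor do I settle Theorem 1(2) in characteristic $p$ for $3\le m\le2p-2$.

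### Method

We remove the homology of largest excess, one bidegree at a time. Section 4 does this under a vanishing condition on the dual of the low-weight part of a resolution. One could obtain that vanishing by taking a product with an abelian Lie algebra. But this creates classes of the same excess in higher degrees, so the induction would not end. Section 3 uses a Segre product instead, which provides the vanishing below a chosen weight and shifts no class at or above that weight.

Several ingredients adapt known ideas. Lemma 5 is a differential graded relative of the theorem that Segre products of Koszul algebras are Koszul [BF], and its proof uses Priddy's filtration [Pr]. Lemma 7 uses the Euler derivation, a standard device (compare [Co]). Lemma 8 generalizes HNN extensions [LS]. The module in Proposition 9 is an Auslander–Bridger transpose [AB].

In Sections 2–5, $k$ has characteristic zero.

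## 2. Aspherical models

A *model* is a graded-commutative cochain algebra $A=\bigoplus_{w\ge0}A_w$ with an additional weight grading preserved by the differential. We require that $A_0=k$, and that each $A_w$ with $w>0$ be finite-dimensional and concentrated in degrees $1,\dots,w$. The Chevalley–Eilenberg algebra $C^*(N)=\Lambda(N^\vee)$ of a graded Lie algebra is a model. Here $\vee$ denotes the weightwise dual.

Let $\mathcal L(A)$ be Quillen's differential graded Lie algebra of the coalgebra $A^\vee$. It lives in homological degrees $\ge0$. Its enveloping algebra is the cobar construction $\Omega A^\vee$, which is dual to the bar construction $\operatorname{Bar}(A)$. A bar monomial $[a_1|\cdots|a_s]$ has degree $\sum(\deg a_i-1)$.

Put $\pi(A)=H_0\mathcal L(A)$. This is a contravariant functor from models to graded Lie algebras. The algebra $\pi(A)$ is generated by $(A^1)^\vee$, with relations indexed by $(A^2)^\vee$ and dual to the differential and product of $A$.

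We use the following standard facts; see [Qu, Appendix B], [Hi, §3] and [LV, Chapters 2 and 11].

* The free Lie algebra functor $\mathbb L$ and the enveloping algebra functor $U$ commute with homology.
* The natural maps $A^\vee\to C_*(\mathcal L(A))$ and $\mathcal L(C^*(N))\to N$ are quasi-isomorphisms. The Chevalley–Eilenberg functor $C_*$ preserves quasi-isomorphisms.
* The twisted tensor product $A^\vee\otimes\Omega A^\vee$ is quasi-isomorphic to $k$.

Call $A$ *aspherical* if $\operatorname{Bar}(A)$ has cohomology only in degree $0$. By these facts, $C^*(N)$ is aspherical and $\pi(C^*(N))=N$.

Suppose $A$ is aspherical, and put $G=\pi(A)$ and $U=U(G)$. Then $\mathcal L(A)\to G$ and $\Omega A^\vee\to U$ are quasi-isomorphisms. Hence
$$H^*(G)\cong H^*(A).$$
Filtering by the weight of $A^\vee$ shows that $A^\vee\otimes\Omega A^\vee\to A^\vee\otimes U$ is a quasi-isomorphism. So the twisted tensor product $F=A^\vee\otimes U$ is a resolution of $k$ by free right $U$-modules.

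A finite-dimensional quotient model $\bar A$ of $A$ gives a subcomplex $X=\bar A^\vee\otimes U$ of $F$. Its dual is $\operatorname{Hom}_U(X,U)=\bar A\otimes U$, with differential
$$\delta(a\otimes u)=da\otimes u\ \pm\ \sum_\alpha a\xi_\alpha\otimes ug_\alpha .\tag{1}$$
Here $(\xi_\alpha)$ is a homogeneous basis of $A^1$, and $(g_\alpha)$ is the image in $G$ of the dual basis.

## 3. A Segre product

Fix integers $n\ge1$ and $J\ge2$, and put $\ell=J-1$.

### 3.1. An auxiliary algebra

Let
$$R=k[\lambda,e_1,\dots,e_\ell]/(e_1^2,\dots,e_\ell^2).$$
Grade it by *level*, with every variable of level $1$. For $S\subseteq\{1,\dots,\ell\}$ write $e_S=\prod_{a\in S}e_a$. Consider the $R$-module
$$M=R[\lambda^{-1}]_{\ge0}\,/\,\lambda R,$$
where the subscript refers to level. It has a basis of classes $[e_S\lambda^{-i}]$ with $0\le i\le|S|$. Its level zero part has basis $\tau_S=[e_S\lambda^{-|S|}]$.

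Let $\Gamma=R\oplus M$ be the square-zero extension, with $R$ in degree $0$, $M$ in degree $1$, and zero differential. It is graded-commutative. Subscripts on $R$, $M$ and $\Gamma$ denote level.

Order the *letters* so that $e_1<\dots<e_\ell<\lambda<\tau_S$ for all $S$, with the $\tau_S$ in any order. The *admissible pairs* are
$$e_ae_b\ \ (a<b),\qquad e_a\lambda,\qquad\lambda\lambda,\qquad e_a\tau_S\ \ (a<b\text{ for all }b\in S).$$
A word is *normal* if every pair of adjacent letters is admissible. In particular, a $\tau$-letter can occur only at the end of a normal word.

**Lemma 4.**

1. *$k[\lambda]$ is a retract of $\Gamma$, and $M_j=0$ for $j\ge J$.*
2. *If $j<J$ and $0\ne f\in R_j$, then $f\tau_S\ne0$ for some $S$.*
3. *The normal words form a basis of $\Gamma$. Any other word is equal in $\Gamma$ to zero or to a lexicographically smaller normal word of the same length.*

*Proof.* (1) The retraction kills $M$ and the $e_a$. The basis elements of $M$ have level at most $\ell$.

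(2) Let $e_D\lambda^i$ occur in $f$. Since $|D|+i\le\ell$, there is a set $S$ disjoint from $D$ with $|S|=i$. The coefficient of $[e_{D\cup S}]$ in $f\tau_S$ equals that of $e_D\lambda^i$ in $f$.

(3) Every word evaluates to zero or to an element of the monomial basis. The words with value $e_D\lambda^i$ are permutations of one another. The smallest is the only normal one.

A word with value $[e_D\lambda^{-i}]$ has one $\tau$-letter and $|D|-i$ letters of level one. Its $e$-letters are distinct and have indices in $D$. The smallest such word therefore lists the $|D|-i$ smallest $e_a$ with $a\in D$ in increasing order, followed by $\tau_S$, where $S$ is the rest of $D$. This is the only normal word with that value. ∎

### 3.2. Asphericity

Let $N$ be a graded Lie algebra and $C=C^*(N)$, with weight components $C_j$. Define
$$A=\bigoplus_{j\ge0}C_j\otimes(\Gamma_j)^{\otimes n}\ \subseteq\ C\otimes\Gamma^{\otimes n}.$$
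If $c\in C_j$ has degree $i$ and $\gamma\in\Gamma_j^{\otimes n}$ has degree $q$, give $c\otimes\gamma$ degree $i+q$, weight $j+q$ and level $j$. Then $A$ is a model. Its level zero part is $B=\Gamma_0^{\otimes n}$.

**Lemma 5.** *The model $A$ is aspherical.*

*Proof.* The algebra $A$ is spanned by elements $c\otimes v_1\otimes\dots\otimes v_n$, where $c\in C_j$ and the $v_\nu$ are normal words of level $j$. Assign to a bar monomial in these elements a *label* $\mathbf w=(w_1,\dots,w_n)$, where $w_\nu$ is the concatenation of the $\nu$-th words of its entries.

By Lemma 4(3), each term of the bar differential either preserves the label or replaces some of its words by smaller words of the same length. Each weight has finitely many labels. Ordering labels lexicographically thus gives a finite filtration in each weight.

Let $E(\mathbf w)$ be the subquotient with label $\mathbf w$. In it, the product of two neighboring entries is retained exactly when all $n$ concatenations of their words are normal. It suffices to show that $E(\mathbf w)$ has cohomology only in degree $0$.

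All the $w_\nu$ have the same level $j$. Write
$$w_\nu=u_{\nu,0}\,x_{\nu,1}\,u_{\nu,1}\cdots x_{\nu,j}\,u_{\nu,j},$$
where the $x$'s are letters of level one and the $u$'s are possibly empty words in the $\tau$-letters. Call $g\in\{0,\dots,j\}$ a *break* if one of the following holds:

* $g=0$ or $g=j$;
* some $u_{\nu,g}$ is nonempty;
* some pair $x_{\nu,g}x_{\nu,g+1}$ is not admissible.

Let $0=g_0<\dots<g_s=j$ be the breaks. Define right $B$-modules by $Y_0=k$ and, for a break $g>0$,
$$Y_g=\bigotimes_{\nu=1}^n\Gamma_0\big/\big(\tau_S:\ x_{\nu,g}\tau_S\text{ is not admissible}\big).$$
The one-sided bar complex $Y_g\otimes\operatorname{Bar}(B)$ computes $\operatorname{Tor}^B(Y_g,k)$. It is a direct sum of subcomplexes indexed by labels. Let $Z_g$ be the summand with label $(u_{1,g},\dots,u_{n,g})$. We claim that
$$E(\mathbf w)\cong Z_{g_0}\otimes\operatorname{Bar}(C)_{g_1-g_0}\otimes Z_{g_1}\otimes\dots\otimes\operatorname{Bar}(C)_{g_s-g_{s-1}}\otimes Z_{g_s},\tag{2}$$
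where subscripts on $\operatorname{Bar}(C)$ denote weight.

To see this, consider a bar monomial with label $\mathbf w$. An entry of positive level uses the same interval of $x$-positions in all $n$ words. Since its words are normal, this interval cannot cross a break. Between consecutive breaks, the positions may be cut into intervals arbitrarily, and an interval of length $a$ carries an element of $C_a$. These choices give the factors $\operatorname{Bar}(C)_{g_t-g_{t-1}}$.

At a break $g>0$, the entry ending at position $g$ may also carry some initial letters of the $u_{\nu,g}$. The possibilities are exactly the nonzero monomials of $Y_g$. The remaining $\tau$-letters at any break are distributed among entries of level zero. These choices give the factor $Z_g$. This proves (2) for graded vector spaces.

The differential of $E(\mathbf w)$ consists of the differential of $C$ and three kinds of products:

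* products of two positive-level entries meeting at a non-break, which are products in $C$;
* products of a positive-level entry with a following level zero entry, which give the action of $B$ on $Y_g$;
* products of two level zero entries, which are products in $B$.

Every other product involves a non-normal concatenation. So (2) is an isomorphism of complexes, with the usual Koszul signs.

Each $\operatorname{Bar}(C)_a$ has cohomology only in degree $0$, because $C$ is aspherical.

The algebra $\Gamma_0=k\oplus M_0$ has $M_0^2=0$, with $M_0$ in weight one. Its quotient by any subspace of $M_0$ therefore has a linear free resolution. By the Künneth formula, $\operatorname{Tor}_i^B(Y_g,k)$ lies in weight $i$. In $Z_g$, degree equals weight minus the number of bar entries. So $Z_g$ also has cohomology only in degree $0$. Now (2) proves the lemma. ∎

### 3.3. The resulting Lie algebra

**Proposition 6.** *The graded Lie algebra $G=\pi(A)$ contains $N$, and*
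$$H^*(G)\cong\bigoplus_{j\ge0}H^{*,j}(N)\otimes\Gamma_j^{\otimes n},\tag{3}$$
*where the degree $q$ part of $\Gamma_j^{\otimes n}$ adds $q$ to both degree and weight. Over $U=U(G)$ there are a graded free resolution $F\to k$ and a free subcomplex $X$ of finite total rank such that:*

* **(a)** *$F/X$ is free on generators of weight at least $J$;*
* **(b)** *$H^i(\operatorname{Hom}_U(X,U))=0$ for $i<n$;*
* **(c)** *$H_*(X\otimes_Uk)$ is dual to the sum of the terms of (3) with $j<J$.*

*Proof.* By Lemma 4(1), $C$ is a retract of $A$. Hence $N$ is a retract of $G$. Formula (3) follows from Lemma 5 and Section 2.

Let $\bar A$ be the quotient of $A$ by its part of level at least $J$. It is finite-dimensional. Take $F=A^\vee\otimes U$ and $X=\bar A^\vee\otimes U$. Property (a) holds because weight is at least level. Property (c) holds because $X\otimes_Uk=\bar A^\vee$.

For (b), note that $B$ is also a retract of $A$. So $T=\pi(B)$ is a subalgebra of $G$. By its presentation, $T$ is the product of $n$ copies of the free Lie algebra on elements $t_S$ dual to the $\tau_S$.

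For $j<J$, consider the following complex in degrees $0$ and $1$, where $k\langle t_S\rangle$ is the free associative algebra on all the $t_S$:
$$D_j:\quad R_j\otimes k\langle t_S\rangle\longrightarrow M_j\otimes k\langle t_S\rangle,\qquad f\otimes u\longmapsto\sum_Sf\tau_S\otimes ut_S .$$
The words $ut_S$ are distinct as the word $u$ and the set $S$ vary. So the map is injective by Lemma 4(2). Hence $D_j^{\otimes n}$ has cohomology only in degree $n$.

Filter $\operatorname{Hom}_U(X,U)=\bar A\otimes U$ by level. In the associated graded complex, only those $\xi_\alpha$ in (1) that have level zero contribute. The piece of level $j<J$ is therefore
$$C_j\otimes\big(U\otimes_{U(T)}D_j^{\otimes n}\big).$$
By the Poincaré–Birkhoff–Witt theorem, $U$ is free over $U(T)$. So this complex has no cohomology below degree $n$. The filtration is finite, and (b) follows. ∎

## 4. Killing homology classes

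Regard a graded Lie algebra $G$ as a module over itself by the adjoint action. The wedge product $\Lambda^{n-1}G\otimes G\to\Lambda^nG$ commutes up to sign with the Chevalley–Eilenberg differentials. It induces a map
$$\mu:H_{n-1}(G;G)\to H_n(G),$$
which is natural in $G$.

**Lemma 7.** *For $n\ge1$, the map $\mu$ is surjective.*

*Proof.* Form $G\rtimes kE$, where $[E,x]=jx$ for $x\in G_j$. As a $G$-module, it is an extension of $k$ by $G$. Let $c\in\Lambda^nG$ be a cycle of weight $w>0$. The boundary of $c\otimes E$ is then a cycle in $\Lambda^{n-1}G\otimes G$. Its image under the wedge product is $\pm E\cdot c=\pm wc$, and $w$ is invertible in $k$. ∎

**Lemma 8.** *Let $0\to G\to P\to Q\to0$ be an exact sequence of positively graded $G$-modules that are finite-dimensional in each weight. There is a graded Lie algebra $G'\supseteq G$ such that the inclusion extends to a $G$-module map $P\to G'$, and there are weight-preserving exact sequences*
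$$H_i(G)\to H_i(G')\to H_{i-1}(G;Q).$$

*Proof.* Let $(K,\partial)$ be the minimal graded free resolution of $Q$. Lift its augmentation to $\varphi:K_0\to P$, and put $f=\varphi\partial:K_1\to G$. Then
$$\cdots\longrightarrow K_2\longrightarrow K_1\xrightarrow{(-f,\partial)}G\oplus K_0\tag{4}$$
is a resolution of $P$.

Let $\mathfrak D=G\ltimes\mathbb L(K)$, where signs in the free Lie algebra are determined by homological degree. The differential of (4) is $G$-linear and vanishes on $G$. It therefore extends to a derivation of $\mathfrak D$. The square of this derivation vanishes on generators, so it is zero.

Let $\mathfrak D_{\le s}$ be the sum of $G$ and the brackets of length at most $s$ in $K$. This is a filtration by subcomplexes, finite in each weight, and $\mathfrak D_{\le1}$ is the complex (4). The term $f$ disappears from the associated graded differential. So the associated graded complex has homology $G\ltimes\mathbb L(Q)$, concentrated in degree $0$.

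The long exact sequences of the filtration now show that $G'=H_0(\mathfrak D)$ is a filtered Lie algebra with
$$G'_{\le0}=G,\qquad G'_{\le1}=P,\qquad\operatorname{gr}G'=G\ltimes\mathbb L(Q).$$

Give $C_*(G')$ the induced filtration. Its zeroth term is $C_*(G)$. Its $s$-th graded piece is the part of $C_*(G\ltimes\mathbb L(Q))$ with $s$ factors from $Q$.

The homology of $\mathbb L(Q)$ is $k$ in degree $0$ and $Q$ in degree $1$. By the Hochschild–Serre spectral sequence, the piece with $s=1$ has $i$-th homology $H_{i-1}(G;Q)$, and the pieces with $s\ge2$ are acyclic. Hence
$$H_i\big(C_*(G')/C_*(G)\big)\cong H_{i-1}(G;Q),$$
which gives the exact sequences. ∎

**Proposition 9.** *Let $n,r\ge1$ and $J=n+r$. Let $G$ be a graded Lie algebra, $U=U(G)$, and $F\to k$ a graded free resolution. Let $X\subseteq F$ be a free subcomplex of finite total rank satisfying (a) and (b). Suppose that, for every $i$, the space $H_i(X\otimes_Uk)$ lies in weights $i,\dots,i+r-1$.*

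*Then there is a graded Lie algebra $G'\supseteq G$ such that:*

1. *the map $H_{n,J}(G)\to H_{n,J}(G')$ is zero;*
2. *the cokernel of $H_*(G)\to H_*(G')$ is finite-dimensional and has excess at most $r-1$.*

*Proof.* Choose a basis $c_1,\dots,c_s$ of $H_{n,J}(G)$. By Lemma 7, $c_a=\mu[z_a]$ for cycles $z_a\in F_{n-1}\otimes_UG$ of weight $J$. Since $G$ has positive weights, (a) implies that $z_a\in X_{n-1}\otimes_UG$.

As $U$ is connected graded, $X$ is the direct sum of a contractible complex and a minimal free complex $X'$. Changing the $z_a$ by boundaries, we may assume that they lie in $X'_{n-1}\otimes_UG$. By minimality, $X'_i$ has generators in weights $i,\dots,i+r-1$.

Let $V^i=\operatorname{Hom}_U(X'_i,U)$, with weights shifted so that the dual of a generator of weight $w$ has weight $J-w$. Then
$$V^{n-i}\text{ is free on finitely many generators of weights }i+1,\dots,i+r.\tag{5}$$
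Put $Q_0=\operatorname{coker}(\delta:V^{n-1}\to V^n)$. By (b), the sequence
$$0\to V^0\to V^1\to\dots\to V^n\to Q_0\to0\tag{6}$$
is exact. By (5) and (6), $Q_0$ is positively graded, $H_*(G;Q_0)$ is finite-dimensional, and $H_i(G;Q_0)$ lies in weights at most $i+r$.

For any graded left module $W$, the weight $J$ part of $X'_i\otimes_UW$ is the space of weight-preserving module maps $V^i\to W$. The differential is precomposition with $\delta$, up to sign. Thus $z_a$ is a map $V^{n-1}\to G$ that vanishes on the image of $V^{n-2}$, where $V^{-1}=0$. By (6), it vanishes on the kernel of $\delta:V^{n-1}\to V^n$.

Define
$$P=\big(G\oplus(V^n)^{s}\big)\Big/\Big\{\big(\textstyle\sum_az_a(v_a),\,-\delta v_1,\dots,-\delta v_s\big):v_a\in V^{n-1}\Big\}.$$
The vanishing just proved shows that $G\to P$ is injective. Its cokernel is $Q=Q_0^{\,s}$. The $a$-th structure map $y_a:V^n\to P$ satisfies $y_a\delta=z_a$. Hence $[z_a]$ maps to zero in $H_{n-1}(G;P)$.

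Let $G'$ be given by Lemma 8. The map $H_{n-1}(G;G)\to H_{n-1}(G';G')$ factors through $H_{n-1}(G;P)$. By naturality of $\mu$, every $c_a$ maps to zero in $H_n(G')$. This proves statement 1.

The cokernel of $H_i(G)\to H_i(G')$ embeds in $H_{i-1}(G;Q)$. These spaces have finite total dimension, and the $i$-th lies in weights at most $i-1+r$. This proves statement 2. ∎

## 5. Proof of Theorem 1

We treat both parts together by allowing $m=\infty$. Let $N$ be a graded Lie algebra with $\bigoplus_{i\le m}H_i(N)$ finite-dimensional. Let $r$ be the largest excess occurring in this space, and put
$$I=\{\,i\le m:H_{i,i+r}(N)\ne0\,\}.$$
This set is finite. We use lexicographic induction on $(r,|I|)$. If $r=0$, then $N$ itself is $m$-Koszul.

Suppose $r\ge1$. Put $n=\min I\ge1$ and $J=n+r$. We first note that
$$H_{i,j}(N)\ne0\ \text{ and }\ j<J\quad\Longrightarrow\quad j-i\le r-1.\tag{7}$$
For $i\ge n$, this follows from $j<n+r$. For $i<n$, it follows from the definitions of $r$ and $n$.

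Apply Proposition 6 with these $n$ and $J$ to obtain $G\supseteq N$. In (3), a class of $N$ of bidegree $(i,j)$ contributes a finite-dimensional space of classes of bidegrees $(i+q,j+q)$ with $q\ge0$. So $\bigoplus_{i\le m}H_i(G)$ is finite-dimensional and has excess at most $r$.

A contribution of excess $r$ has $j\ge J$, by (7). In that case $\Gamma_j=R_j$ by Lemma 4(1), so $q=0$. Thus, among degrees at most $m$, excess $r$ occurs for $G$ only in the degrees belonging to $I$.

By (7) and property (c), Proposition 9 applies. It gives $G'\supseteq G$ such that $\bigoplus_{i\le m}H_i(G')$ is finite-dimensional and has excess at most $r$. Every class of excess $r$ comes from $G$, and those of degree $n$ map to zero.

Hence, among degrees at most $m$, excess $r$ occurs for $G'$ only in degrees belonging to $I\setminus\{n\}$. The pair $(r,|I|)$ has strictly decreased. By induction, $G'$ embeds in an $m$-Koszul Lie algebra, and therefore so does $N$. ∎

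## 6. Proof of Theorem 2

We use a cocycle analogous to the Cartier form $x^{p-1}dx$.

Suppose that $\varphi:\mathfrak h_{p-1}\to L$ is a homomorphism with $\varphi(z)\ne0$. Since $\varphi(z)\in[L,L]$, there are $w\ge2$ and $\zeta\in L_w^*\subseteq C^1(L)$ with $\zeta(\varphi(z))=1$.

The form $d\zeta$ is a finite sum of decomposable $2$-forms. These commute with one another and have square zero. In characteristic $p$ it follows that $(d\zeta)^p=0$. Therefore
$$\omega=\zeta\wedge(d\zeta)^{p-1}$$
is a cocycle of degree $2p-1$ and weight $pw>2p-1$. Since $L$ is $(2p-1)$-Koszul, $\omega$ is a coboundary. Hence so is $\varphi^*\omega$.

Put $\zeta'=\varphi^*\zeta$. Then $\zeta'(z)=1$, so $d\zeta'=-\sum_{i=1}^{p-1}x_i^*\wedge y_i^*$. Consequently
$$\varphi^*\omega=\pm(p-1)!\;z^*\wedge x_1^*\wedge y_1^*\wedge\dots\wedge x_{p-1}^*\wedge y_{p-1}^*\ne0 .$$
This is a form of top degree. The differential into the top degree is zero, because $\mathfrak h_{p-1}$ is nilpotent and hence unimodular. So $\varphi^*\omega$ is not a coboundary, a contradiction.

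Finally, $\mathfrak h_p$ contains $\mathfrak h_{p-1}$, and $\mathfrak h_s$ is quadratic for $s\ge2$. Indeed, its quadratic relations say that generators with different indices commute and that all the $[x_i,y_i]$ are equal. Each generator then commutes with this common bracket, as one sees by writing the bracket with a different index. ∎

## 7. Proof of Theorem 3

The argument is a cochain form of the Gysin sequence. The field is arbitrary.

The center is a graded subspace. Let $0\ne z\in Z(L)$ have weight $w$, and let $\iota$ be contraction with $z$ on $C^*(L)$. It is an odd derivation with $\iota^2=0$. Since $z$ is central, Cartan's formula gives $d\iota+\iota d=0$. Thus $K=\ker\iota$ is a bigraded differential subalgebra containing the image of $\iota$.

Choose $\zeta\in L_w^*$ with $\zeta(z)=1$, and put $u=d\zeta$. Then $\iota u=-d(1)=0$, so $u\in K$. The form $u$ is nilpotent, since it involves only finitely many exterior generators.

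Let $s$ be the least integer with $u^s\in dK$. Then $s\ge1$, because $1$ is not a coboundary. Write $u^s=d\beta$, with $\beta\in K$ of degree $2s-1$ and weight $sw$. The cochain
$$\gamma=\zeta u^{s-1}-\beta$$
is a cocycle, and $\iota\gamma=u^{s-1}$.

If $\gamma=d\alpha$, then $u^{s-1}=-d(\iota\alpha)\in dK$, contrary to the choice of $s$. Hence $H^{2s-1,\,sw}(L)\ne0$. As $L$ is Koszul, $sw=2s-1$, which forces $w=1$.

Now write $L_1=Z(L)\oplus V$ and put $L'=V\oplus L_{\ge2}$. Then $L=Z(L)\times L'$, so $L'$ is centerless. The Künneth formula gives
$$H^*(L)=\Lambda\big(Z(L)^*\big)\otimes H^*(L').$$
Therefore $L'$ is Koszul and $\dim H^*(L)\ge2^{\dim Z(L)}$. ∎
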